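\documentclass[12pt]{amsart}
\usepackage{amssymb, amsfonts}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\d}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\renewcommand{\l}{\lambda}
\renewcommand{\o}{\omega}
\newcommand{\s}{\sigma}
\renewcommand{\th}{\theta}
\newcommand{\var}{\varphi}
\newcommand{\z}{\zeta}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\fG}{{\mathfrak g}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
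\numberwithin{equation}{section}

\begin{document}

\title[A Casimir estimate]{A Casimir estimate for \\
``Matrix algebras converge to the sphere''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rieffel proved that the convergence of matrix algebras to the sphere,
or to any integral coadjoint orbit of a compact semisimple Lie group,
can be realized by explicit strongly Leibniz seminorms. We give a short
proof of his theorem, with the same seminorms and the same constants.
The difficult estimates had been obtained by inverting the Berezin
symbol map on isotypic components. We obtain them directly, from the
value of the Casimir element and one use of the Cauchy--Schwarz
inequality.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section*{Introduction}

In \cite{R2} Rieffel interpreted the physicists' assertion that
``matrix algebras converge to the sphere'' as a theorem about quantum
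Gromov--Hausdorff distance. With vector bundles in mind, he then showed
in \cite{R3} that the seminorms which bring the algebras close together
can be chosen to be strongly Leibniz. His later work on matrix
seminorms and Dirac operators \cite{R4,R5} builds on this stronger
theorem. Our purpose here is to give it a simpler proof.

The proof in \cite{R3} consists of showing that three sequences of
constants, $\g_n^A$, $\g_n^B$ and $\d_n^B$, tend to $0$. The first is an
explicit integral. The difficulty lies in the other two, which are
suprema over all matrices of Lipschitz seminorm at most $1$. They are
handled there by transferring the problem to functions on the orbit.
One needs the injectivity of the Berezin symbol map and the convergence
of the Berezin transform, both taken from \cite{R2}. From these one
deduces that the symbol maps eventually have uniformly bounded inverses
on any finite sum of isotypic components, and one reduces to such a sum
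by means of an approximate identity made from characters. For $\g_n^B$
one also needs Kadison's Schwarz inequality and a uniform bound on the
radii of the matrix algebras. This argument already incorporates a
considerable simplification due to Sain \cite{Sai}, and it is the
simplest earlier proof that we know. Another route, found by Li and
described in section~6 of \cite{R3}, goes through his nuclear distance
\cite{Li} and Blanchard's subtrivialization theorem, and does not
produce the explicit seminorms.

We make no such transfer, and we use none of the tools just listed.
They are replaced by two inequalities. The first (Main
Lemma~\ref{casimir}) says that the highest weight vector is nearly an
eigenvector of any matrix whose commutators with the Lie algebra are
bounded. This takes care of $\g_n^B$. The second
(Proposition~\ref{recover}) says that a Lipschitz matrix for which all
the coherent vectors are nearly eigenvectors is close to the
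quantization of its ``eigenvalue function''. It holds for any compact
group, and it makes a separate study of $\d_n^B$ unnecessary.

Section~\ref{sec1} contains the definitions, and Section~\ref{sec2}
deals with $\g_n^A$. The two inequalities are proved in
Sections~\ref{sec3} and \ref{sec4}, and the theorem is deduced in
Section~\ref{sec5}. Section~\ref{sec6} records some by-products.

Here is the result in outline. Let $G$ be a compact connected
semisimple Lie group with a length function, let $\o$ be a highest
weight, and let $A$ be the algebra of continuous functions on the
coadjoint orbit of $\o$. Let $B^n$ be the algebra of operators on the
irreducible representation of highest weight $n\o$. The length function
gives Lipschitz seminorms on all of these algebras.

\medskip
\noindent
{\bf Main Theorem} (Rieffel; stated precisely as Theorem~\ref{main}).
{\em There are explicit strongly Leibniz $C^*$-metrics on the algebras
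$A \oplus B^n$, having the given Lipschitz seminorms as quotients, for
which the Hausdorff distance between the state spaces of $A$ and $B^n$
tends to $0$.}
\medskip

Several of the ingredients are borrowed. The seminorms, the way their
quotients and their Leibniz property are checked, the pairing of states
by Berezin symbols, and the use of the Weyl dimension formula for
$\g_n^A$ are all from \cite{R3}; we include the proofs. The smoothing
that we use is G{\aa}rding's, and appears in this context in \cite{R1}.
The Casimir calculation is close to the one by which Delbourgo and Fox
\cite{DF} showed that highest weight vectors have minimal uncertainty
(see also \cite{Kly}), and our operator $Q$ is a normally ordered
version of the operator whose ground states are the quasi-coherent
states of \cite{SS}. Using a spectral gap to show that a kernel is
almost invariant is a familiar device in Toeplitz quantization
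\cite{MM}. For $SU(2)$, related quantitative estimates for Berezin
symbols can be found in \cite{ARS}.

Apart from textbook representation theory we will quote only two
elementary facts about Lipschitz seminorms from \cite{R1}. They are
stated in Section~\ref{sec5}, and play no part in the estimates.


\section{The setting and the statement of the theorem}
\label{sec1}

We first recall the relevant notions from \cite{R3}. Seminorms may take
the value $+\infty$, and $\vee$ means maximum. Let $C$ be a unital
$C^*$-algebra with state space $S(C)$, and let $L$ be a seminorm on $C$
such that $L(a^*) = L(a)$. For $\mu,\nu \in S(C)$ put
\[
\rho_L(\mu,\nu) = \sup\{|\mu(a) - \nu(a)| : L(a) \le 1\}.
\]
Restricting to self-adjoint $a$ does not change this supremum.

\begin{definition}
\label{defmetric}
Such an $L$ is a {\em $C^*$-metric} if
\begin{itemize}
\item[a)] it is lower semicontinuous and {\em strongly Leibniz}, that is,
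$L(1) = 0$, $L(ab) \le L(a)\|b\| + \|a\|L(b)$, and
$L(a^{-1}) \le \|a^{-1}\|^2L(a)$ for invertible $a$;
\item[b)] $\rho_L$ gives $S(C)$ the weak-$*$ topology.
\end{itemize}
For $C^*$-metrics $L_A$ and $L_B$ on $A$ and $B$, let $\cM_C(L_A,L_B)$
be the set of $C^*$-metrics on $A \oplus B$ whose quotients on $A$ and
$B$ agree with $L_A$ and $L_B$ on self-adjoint elements. The
{\em proximity} $\prox(A,B)$ is the infimum, over $L$ in this set, of
the Hausdorff distance $\dist_H^{\rho_L}(S(A),S(B))$.
\end{definition}

In \cite{R3} the subalgebra $\{a : L(a) < \infty\}$ is also required to
be spectrally stable. Since our algebras are complete, this follows at
once from the inequality for $L(a^{-1})$.

Let $G$ be a compact connected semisimple Lie group. All integrals are
over $G$, for Haar measure of mass $1$. Let $\ell$ be a continuous
length function on $G$. Thus $\ell$ is non-negative, symmetric and
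subadditive, and vanishes only at $e$. As in section~7 of \cite{R3} we
take $\ell$ to be invariant under conjugation (but see
Section~\ref{sec6}).

Let $(U,\cH)$ be an irreducible unitary representation of $G$, with
highest weight $\o$ and unit highest weight vector $\xi$. We assume
that $\o \ne 0$, since otherwise all of our algebras are $\bC$. The
vector $\xi^n = \xi^{\otimes n}$ generates an irreducible
subrepresentation $(U^n,\cH^n)$ of $\cH^{\otimes n}$, of highest weight
$n\o$. Write $d_n$ for its dimension, $P^n$ for the projection onto
$\bC\xi^n$, and $\a$ for the action of $G$ on $B^n = \cL(\cH^n)$ by
conjugation. With $n$ understood, put $\xi_x = U^n_x\xi^n$, so that
$\a_x(P^n)$ is the projection onto $\bC\xi_x$. Schur orthogonality says
that
\begin{equation}
\label{schur}
d_n\int |\<U^n_x\eta,\z\>|^2\,dx = \|\eta\|^2\|\z\|^2
\qquad (\eta,\z \in \cH^n).
\end{equation}
In particular $d_n\int \a_x(P^n)\,dx = I$.

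Let $H$ be the stabilizer of the line $\bC\xi$, and so of every $P^n$.
Let $A = C(G/H)$, viewed as an algebra of functions on $G$, with the
action $\l$ by left translation. The Lipschitz seminorms are
\[
L_A(f) = \sup_{x \ne e} \frac{\|\l_x(f) - f\|}{\ell(x)}, \qquad
L_n^B(T) = \sup_{x \ne e} \frac{\|\a_x(T) - T\|}{\ell(x)}.
\]
The first is the ordinary Lipschitz seminorm for the continuous
$G$-invariant metric $\rho(x,y) = \min\{\ell(z) : zxH = yH\}$ on $G/H$.
The Berezin maps between $B^n$ and $A$ are
\[
\s_T(x) = \<T\xi_x,\xi_x\>, \qquad
\breve\s_f = d_n\int f(x)\a_x(P^n)\,dx.
\]
They are positive and unital, so they are contractive and preserve
adjoints. They are also equivariant, and therefore
\begin{equation}
\label{contract}
L_A(\s_T) \le L_n^B(T), \qquad L_n^B(\breve\s_f) \le L_A(f).
\end{equation}

\begin{notation}
For $f \in A$ and $T \in B^n$ put
\[
N(f,T) = \sup_{x \in G}\|T\xi_x - f(x)\xi_x\|.
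\]
Put $\g_n = \g_n^A \vee \g_n^B$, where
\begin{align*}
\g_n^A &= d_n\int \rho(e,x)\,|\<\xi_x,\xi^n\>|\,dx, \\
\g_n^B &= \sup\{\|(I - P^n)T\xi^n\| : L_n^B(T) \le 1\}.
\end{align*}
\end{notation}

We will see below that $0 < \g_n < \infty$.

\begin{theorem}[Theorem 9.1 of \cite{R3}]
\label{main}
Define $L_n$ on $A \oplus B^n$ by
\[
L_n(f,T) = L_A(f) \vee L_n^B(T) \vee
\g_n^{-1}\big(N(f,T) \vee N(\bar f,T^*)\big).
\]
Then $L_n \in \cM_C(L_A,L_n^B)$, and its quotients are $L_A$ and $L_n^B$
on all elements, self-adjoint or not. The distances
$\dist_H^{\rho_{L_n}}(S(A),S(B^n))$ tend to $0$, and hence so does
$\prox(A,B^n)$.
\end{theorem}

Let us check that these are exactly the seminorms of \cite{R3}. The
constants there are written in terms of $\|P^n\a_x(P^n)\|$, which is
$|\<\xi_x,\xi^n\>|$, and $\|P^n\tr(P^nT) - P^nT\|$, which is
$\|(I-P^n)T^*\xi^n\|$. So they agree with ours. In place of $N$, Rieffel
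uses the norm of the map $S \mapsto f\s_S - \s_{TS}$ from $B^n$ to $A$.
Since
\[
(f\s_S - \s_{TS})(x) = \<S\xi_x,\ \overline{f(x)}\xi_x - T^*\xi_x\>,
\]
that norm is $N(\bar f,T^*)$, and it leads to the same $L_n$.


\section{The convergence of $\g_n^A$}
\label{sec2}

Put $h(x) = |\<U_x\xi,\xi\>|$, so that $|\<\xi_x,\xi^n\>| = h(x)^n$. We
have $h \le 1$, with equality only on $H$. Because $h > 0$ near $e$ and
$G/H$ has positive dimension, $\g_n^A > 0$.

\begin{proposition}
\label{gammaA}
We have $\g_n^A \to 0$ as $n \to \infty$.
\end{proposition}

\begin{proof}
Let $n \ge 2$ and $m = \lfloor n/2 \rfloor$. Then
$\int h^n \le \int h^{2m} = 1/d_m$ by \eqref{schur}. Given $\e > 0$,
compactness provides a $q \in (0,1)$ such that $h(x) \le q$ whenever
$\rho(e,x) \ge \e$. Hence
\[
\g_n^A \le \e\, d_n/d_m + \|\ell\|_\infty\, d_n q^n.
\]
By the Weyl dimension formula (theorem~5.84 of \cite{Knp}), $d_n$ is a
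polynomial in $n$, say of degree $p$. So the right-hand side tends to
$2^p\e$, and $\e$ is arbitrary.
\end{proof}


\section{The Casimir element and the convergence of $\g_n^B$}
\label{sec3}

The idea is easiest to see for $SU(2)$, with $\cH^n$ of dimension $n+1$.
If $E$ is the raising operator, then $E^*E$ has the eigenvalues
$k(n+1-k)$ for $0 \le k \le n$, so that $E^*E \ge n(I-P^n)$. Since
$E\xi^n = 0$, we get
\[
\sqrt n\,\|(I-P^n)T\xi^n\| \le \|ET\xi^n\| \le \|[E,T]\|.
\]

For general $G$ we use the following standard facts (see theorem~5.5 and
proposition~5.28 of \cite{Knp}). Let $\fG_0$ be the Lie algebra of $G$,
let $\fG$ be its complexification, and let $\mathfrak t_0$ be the Lie
algebra of the maximal torus. The Killing form gives inner products
$(\cdot,\cdot)$ on $i\mathfrak t_0$ and on its dual. Let $\{Y_k\}$ be an
orthonormal basis of $i\mathfrak t_0$. Choose root vectors $E_\b$ so
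that $E_\b$ and $E_{-\b}$ pair to $1$ under the Killing form, and act as
each other's adjoints in unitary representations. Let $\d$ be half the
sum of the positive roots, and let $Y_\d \in i\mathfrak t_0$ be dual to
it. Then the Casimir element
\begin{equation}
\label{omega}
\sum_k Y_k^2 + 2Y_\d + 2\sum_{\b > 0} E_{-\b}E_\b
\end{equation}
acts on $\cH^n$ as the scalar $|n\o|^2 + 2(n\o,\d)$. Moreover, in an
irreducible representation the highest weight has multiplicity one. Any
other weight is obtained from it by subtracting positive roots, and has
no greater length.

In particular $2(\o,\o-\th) \ge |\o-\th|^2$ for every weight $\th$ of
$U$, so that the number
\[
c = \min\{2(\o,\o-\th) : \th \text{ is a weight of } U,\ \th \ne \o\}
\]
is strictly positive. Let $\{Z_j\}$ be the finite list consisting of the
$Y_k$'s and the elements $\sqrt2\,E_\b$ for $\b > 0$. Neither $c$ nor
this list depends on $n$.

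\begin{mainlemma}
\label{casimir}
For every $n$ and every $T \in B^n$,
\[
\|(I-P^n)T\xi^n\|^2 \le \frac1{cn}\sum_j \|[U^n_{Z_j},T]\|^2.
\]
\end{mainlemma}

\begin{proof}
Each $U^n_{Z_j}$ has $\xi^n$ as an eigenvector. Subtract the eigenvalue
to get an operator $D_j$ with $D_j\xi^n = 0$, and put
$Q = \sum_j D_j^*D_j$. Consider the weight space of $\cH^n$ for a weight
$\th$. There the $Y_k$'s contribute the scalar $|n\o-\th|^2$ to $Q$,
while the contribution of the root vectors can be read off from
\eqref{omega}. Thus $Q$ acts on this space as
\[
|n\o-\th|^2 + \big(|n\o|^2 - |\th|^2 + 2(n\o-\th,\d)\big)
= 2(n\o+\d,\,n\o-\th).
\]
This is at least $2n(\o,n\o-\th)$, because $(\d,\b) > 0$ for $\b > 0$.
Since $\cH^n \subseteq \cH^{\otimes n}$, the weight $\th$ is a sum of
$n$ weights of $U$. If $\th \ne n\o$ then one of these differs from
$\o$, so that $2(\o,n\o-\th) \ge c$. Consequently $Q \ge cn(I-P^n)$, and
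\[
cn\,\|(I-P^n)T\xi^n\|^2 \le \sum_j \|D_jT\xi^n\|^2
= \sum_j \|[U^n_{Z_j},T]\xi^n\|^2. \qedhere
\]
\end{proof}

For a general length function $L_n^B$ need not control these
commutators, so we smooth $T$ first.

\begin{notation}
\label{bump}
Given $\e > 0$, choose a smooth function $\var \ge 0$ on $G$, of
integral $1$, supported where $\ell \le \e$. The same $\var$ is used for
all $n$. For $T \in B^n$ put $\a_\var(T) = \int \var(y)\a_y(T)\,dy$.
\end{notation}

On the support of $\var$ we have $\|\a_y(T) - T\| \le \e L_n^B(T)$, and
so
\begin{equation}
\label{smooth}
\|T - \a_\var(T)\| \le \e L_n^B(T).
\end{equation}
For $X \in \fG_0$ let $(X\var)(y)$ be the derivative of
$\var(\exp(-tX)y)$ at $t = 0$, and extend this definition linearly to
$X \in \fG$. The function $X\var$ has integral $0$ and vanishes off the
support of $\var$. If we differentiate the identity
$\a_z(\a_\var(T)) = \int \var(z^{-1}y)\a_y(T)\,dy$ at $z = e$, we find
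that
\[
\|[U^n_X,\a_\var(T)]\|
= \Big\|\int (X\var)(y)\big(\a_y(T) - T\big)\,dy\Big\|
\le \e\|X\var\|_1L_n^B(T).
\]
Now apply Main Lemma~\ref{casimir} to $\a_\var(T)$, and \eqref{smooth}
to the remainder $T - \a_\var(T)$. The result is:

\begin{proposition}
\label{gammaB}
With $\e$ and $\var$ as above, for every $n$ we have
\[
\g_n^B \le \e + \e\Big(\frac1{cn}\sum_j\|Z_j\var\|_1^2\Big)^{1/2}.
\]
Thus $\g_n^B$ is finite, and, since $\e$ is arbitrary, $\g_n^B \to 0$.
\end{proposition}


\section{Recovering a matrix from a function}
\label{sec4}

To compare the state spaces we need to know that when $N(f,T)$ is small,
each of $f$ and $T$ nearly determines the other. In one direction, the
inner product of $T\xi_x - f(x)\xi_x$ with $\xi_x$ is $\s_T(x) - f(x)$,
and so
\begin{equation}
\label{easy}
\|f - \s_T\| \le N(f,T).
\end{equation}
In the other direction the obvious estimate is
$\|T - \breve\s_f\| \le d_nN(f,T)$, which is set aside in section~8 of
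\cite{R3} on account of the factor $d_n$. Smoothing removes this factor.

\begin{proposition}
\label{recover}
Let $\e$ and $\var$ be as in Notation~\ref{bump}. For all $n$, all
$f \in A$ and all $T \in B^n$,
\[
\|T - \breve\s_f\| \le \e\big(L_A(f) + L_n^B(T)\big)
+ \|\var\|_2\,N(f,T).
\]
\end{proposition}

\begin{proof}
Put $R = T - \breve\s_f$. By \eqref{contract} and \eqref{smooth} it is
enough to show that $\|\a_\var(R)\| \le \|\var\|_2N(f,T)$. Put
$\eta_x = T\xi_x - f(x)\xi_x$. Since $d_n\int\a_x(P^n)\,dx = I$, we have
$R\z = d_n\int \<\z,\xi_x\>\eta_x\,dx$ for $\z \in \cH^n$. So for unit
vectors $\z$ and $\z'$,
\[
\<\a_\var(R)\z,\z'\>
= d_n\iint \var(y)\<\z,\xi_{yx}\>\,\<U^n_y\eta_x,\z'\>\,dx\,dy.
\]
By the Cauchy--Schwarz inequality, the square of its modulus is at most
\[
\Big(d_n\iint \var(y)^2|\<\z,\xi_{yx}\>|^2\,dx\,dy\Big)
\Big(d_n\iint |\<U^n_y\eta_x,\z'\>|^2\,dy\,dx\Big).
\]
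Use \eqref{schur} in the variable $x$ for the first factor, and in the
variable $y$ for the second. The first factor equals $\|\var\|_2^2$, and
the second equals $\int\|\eta_x\|^2\,dx \le N(f,T)^2$.
\end{proof}


\section{The proof of Theorem~\ref{main}}
\label{sec5}

Let $\e$ and $\var$ be as in Notation~\ref{bump}. By \eqref{easy} and
Proposition~\ref{recover}, if $L_n(f,T) \le 1$ then
\begin{equation}
\label{both}
\|f - \s_T\| \le \g_n, \qquad
\|T - \breve\s_f\| \le 2\e + \|\var\|_2\,\g_n.
\end{equation}

\medskip\noindent
{\em The Hausdorff distance.} For $\mu \in S(A)$ we have
$\mu\circ\s \in S(B^n)$, and the first inequality in \eqref{both} gives
$\rho_{L_n}(\mu,\mu\circ\s) \le \g_n$. For $\nu \in S(B^n)$ we have
$\nu\circ\breve\s \in S(A)$, and the second inequality bounds
$\rho_{L_n}(\nu,\nu\circ\breve\s)$ in the same way. Since
$\|\var\|_2 \ge 1$, it follows that
\begin{equation}
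\label{haus}
\dist_H^{\rho_{L_n}}(S(A),S(B^n)) \le 2\e + \|\var\|_2\,\g_n.
\end{equation}
By Propositions~\ref{gammaA} and \ref{gammaB} the right-hand side tends
to $2\e$. As $\e$ is arbitrary, the distances tend to $0$. What remains
is the routine check that $L_n \in \cM_C(L_A,L_n^B)$.

\medskip\noindent
{\em The quotients.} For $f \in A$ we have
\[
\breve\s_f\xi_x - f(x)\xi_x
= d_n\int (f(y) - f(x))\<\xi_x,\xi_y\>\xi_y\,dy,
\]
and so $N(f,\breve\s_f) \le \g_n^AL_A(f)$ by the invariance of $\rho$.
For $T \in B^n$ we have
\[
\|T\xi_x - \s_T(x)\xi_x\| = \|(I-P^n)\a_x^{-1}(T)\xi^n\|,
\]
and so $N(\s_T,T) \le \g_n^BL_n^B(T)$ by the $\a$-invariance of $L_n^B$.
The same estimates apply to $\bar f$ and $T^*$. Together with
\eqref{contract} they give $L_n(f,\breve\s_f) = L_A(f)$ and
$L_n(\s_T,T) = L_n^B(T)$. Since always
$L_n(f,T) \ge L_A(f) \vee L_n^B(T)$, the quotients of $L_n$ are $L_A$
and $L_n^B$.

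\medskip\noindent
{\em Condition} a). Clearly $L_n$ is unchanged by taking adjoints. It is
a supremum of continuous seminorms of the form
$a \mapsto \|\partial a\|$, where
\[
\partial a = \pi(a)w - w\pi'(a)
\]
for unital $*$-homomorphisms $\pi$, $\pi'$ from $A \oplus B^n$ to a
$C^*$-algebra containing $w$. Indeed, for the terms defining $L_A$ and
$L_n^B$ we take $w = \ell(x)^{-1}1$. For the other terms we take
$w = \g_n^{-1}\a_x(P^n)$, with the homomorphisms $(f,T) \mapsto T$ and
$(f,T) \mapsto f(x)I$ in either order. Now $\partial 1 = 0$, and
\[
\partial(ab) = (\partial a)\pi'(b) + \pi(a)\partial b, \qquad
\partial(a^{-1}) = -\pi(a^{-1})(\partial a)\pi'(a^{-1}).
\]
So each of these seminorms is strongly Leibniz, and their supremum is
strongly Leibniz and lower semicontinuous.

\medskip\noindent
{\em Condition} b). Here we use two facts from \cite{R1}. By
proposition~2.2 there, the Lipschitz seminorm for a continuous length
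function and a strongly continuous action of a compact group on a unital
$C^*$-algebra is finite on a dense subspace. Hence so is $L_n$. By
theorem~1.8 there, a densely finite seminorm $L$ with $L(1) = 0$
satisfies b) if its unit ball is totally bounded modulo the scalars.
(This hypothesis forces $L$ to vanish only on the scalars.) So consider
the pairs $(f,T)$ with $L_n(f,T) \le 1$ and $f(e) = 0$. The functions
$f$ form a totally bounded set by the Arzel\`a--Ascoli theorem. By
\eqref{both} the operators $T$ then form a bounded subset of the
finite-dimensional space $B^n$. Thus b) holds, and Theorem~\ref{main} is
proved. \qed


\section{Matricial state spaces and other consequences}
\label{sec6}

We end with four remarks, none of which is needed above.

The maps $\s$ and $\breve\s$ are completely positive, because $A$ is
commutative. So in deriving \eqref{haus} from \eqref{both} we may
replace states by unital completely positive maps into $M_q(\bC)$, and
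the bound does not depend on $q$. This gives theorem~14.1 of \cite{R3},
on convergence for complete proximity.

The third constant of \cite{R3} is
$\d_n^B = \sup\{\|T - \breve\s(\s_T)\| : L_n^B(T) \le 1\}$. On taking
$f = \s_T$ in Proposition~\ref{recover} we find that
\[
\d_n^B \le 2\e + \|\var\|_2\,\g_n^B.
\]
Hence $\d_n^B \to 0$. This is theorem~6.1 of \cite{R2}, which was an
ingredient of the earlier proof and is a corollary of the present one.

Suppose that $\ell$ comes from a bi-invariant Riemannian metric, as it
does for the round sphere. Then $\|[U^n_X,T]\| \le |X|L_n^B(T)$ for
$X \in \fG_0$, and Main Lemma~\ref{casimir} gives
$\g_n^B = O(n^{-1/2})$ without any smoothing. This order is exact. To
see that, choose $X \in \fG_0$ with $U_X\xi \notin \bC\xi$, and let
$T = U^n_X$. Then $L_n^B(T) \le nL_1^B(U_X) < \infty$, while
$\|(I-P^n)T\xi^n\| = \sqrt n\,\|(I-P^1)U_X\xi\|$.

Finally, suppose that $\ell$ is not invariant under conjugation. We then
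keep $L_A$ and $L_n^B$ as defined by $\ell$, but compute $\g_n$ from the
invariant continuous length function
$\ell'(x) = \max_y \ell(yxy^{-1})$. Since $\ell' \ge \ell$, the
seminorms for $\ell'$ are dominated by those for $\ell$. So we still
have $N(f,\breve\s_f) \le \g_nL_A(f)$ and
$N(\s_T,T) \le \g_nL_n^B(T)$. Invariance was used only for these two
estimates, and so the conclusions of Theorem~\ref{main} hold in this
case too.


\begin{thebibliography}{99}

\bibitem{ARS}
T.~Aschieri, B.~Ruba and J.~P. Solovej,
\emph{$SU(2)$-equivariant quantum channels: semiclassical analysis},
arXiv:2404.04133.

\bibitem{DF}
R.~Delbourgo and J.~R. Fox,
\emph{Maximum weight vectors possess minimal uncertainty},
J. Phys. A \textbf{10} (1977), L233--L235.

\bibitem{Kly}
A.~Klyachko,
\emph{Dynamic symmetry approach to entanglement}, arXiv:0802.4008.

\bibitem{Knp}
A.~W. Knapp,
\emph{Lie groups beyond an introduction}, second ed.,
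Progress in Mathematics, vol.~140, Birkh\"auser, Boston, 2002.

\bibitem{Li}
H.~Li,
\emph{$C^*$-algebraic quantum Gromov--Hausdorff distance},
arXiv:math/0312003.

\bibitem{MM}
X.~Ma and G.~Marinescu,
\emph{Holomorphic Morse inequalities and Bergman kernels},
Progress in Mathematics, vol.~254, Birkh\"auser, Basel, 2007.

\bibitem{R1}
M.~A. Rieffel,
\emph{Metrics on states from actions of compact groups},
Doc. Math. \textbf{3} (1998), 215--229, arXiv:math/9807084.

\bibitem{R2}
M.~A. Rieffel,
\emph{Matrix algebras converge to the sphere for quantum
Gromov--Hausdorff distance},
Mem. Amer. Math. Soc. \textbf{168} (2004), no.~796, 67--91,
arXiv:math/0108005.

\bibitem{R3}
M.~A. Rieffel,
\emph{Leibniz seminorms for ``Matrix algebras converge to the sphere''},
Quanta of Maths, Clay Math. Proc., vol.~11, Amer. Math. Soc., 2010,
pp.~543--578, arXiv:0707.3229.

\bibitem{R4}
M.~A. Rieffel,
\emph{Matricial bridges for ``Matrix algebras converge to the sphere''},
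arXiv:1502.00329.

\bibitem{R5}
M.~A. Rieffel,
\emph{Dirac operators for matrix algebras converging to coadjoint
orbits}, arXiv:2108.01136.

\bibitem{Sai}
J.~Sain,
\emph{Berezin quantization from ergodic actions of compact quantum
groups, and quantum Gromov--Hausdorff distance}, arXiv:0906.1829.

\bibitem{SS}
L.~Schneiderbauer and H.~C. Steinacker,
\emph{Measuring finite quantum geometries via quasi-coherent states},
J. Phys. A \textbf{49} (2016), 285301.

\end{thebibliography}

\end{document}
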